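\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\begin{center}
{\bf\large UNIQUENESS OF WEAK SOLUTIONS\\ FOR GENERATED JACOBIAN EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\sc Abstract.} We prove that weak solutions of the second boundary value problem for a generated Jacobian equation never cross, and that each one is determined by its mean. The target measure is arbitrary. No regularity of the solutions, curvature condition or convexity of the domains is assumed. The main estimate is an integrated analogue of the Gronwall argument in the implicit variational principle for contact Hamiltonian systems. The proof also gives H\"older stability with respect to the target.
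\end{quote}

\tableofcontents

\section{\sc Introduction and main results}

In optimal transport with cost $c$, a measure $\mu$ is sent to a measure $\nu$ by the map that selects the minimizer in
\[u(x)=\min_y\{v(y)+c(x,y)\}.\]
This map solves a variational problem. Under mild assumptions it follows that the potential $u$ is unique up to a constant, however irregular it may be \cite{Br,Mc}.

In many models the potential enters nonlinearly, and the formula becomes
\begin{equation}\label{env}
u(x)=\min_{y}G(x,y,v(y)).
\end{equation}
The minimizer then has the form $T(x)=\mathsf{Y}(x,u,Du)$. For measures with densities $\rho$ and $\rho^*$, the condition $T_\#\mu=\nu$ is the weak form of the \emph{generated Jacobian equation} of Trudinger \cite{Tr},
\begin{equation}\label{gje}
\big|\det D[\mathsf{Y}(x,u,Du)]\big|=\frac{\rho(x)}{\rho^*(\mathsf{Y}(x,u,Du))},
\end{equation}
with its second boundary condition. Examples are the near-field reflector problem \cite{KO,KW,GK} and stable matching with imperfectly transferable utility \cite{DG,NS}; see the survey \cite{Gu}. In general no functional is known that $T$ minimizes, and adding a constant to a solution does not give a solution.

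Weak solutions exist under general conditions, with the value of a potential prescribed at one point \cite{KO,Tr,NS}. The corresponding uniqueness problem asks whether one scalar condition determines the solution. For finite targets this has been studied in \cite{KO,GMT}. For general targets, the strongest result we know is due to Rankin \cite{Ra}: two $C^{1,1}$ solutions that meet at an interior point coincide. Such regularity is available only under a Ma--Trudinger--Wang condition together with assumptions on the domains and densities, and it fails in general \cite{KW}. For weak solutions it was not known, to our knowledge, whether two of them can cross, or agree on an open set without being equal. In this paper we settle these questions.

Let $\Omega\subset\R^n$ be bounded, open and connected. Let $Y\subset\R^m$ be compact, and let $I\subset\R$ be a compact interval. We assume:
\begin{itemize}
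\item[\textbf{(G1)}] \textbf{Regularity}: $G(x,y,z)$ is $C^2$ in a neighborhood of $\bar\Omega\times Y\times I$;
\item[\textbf{(G2)}] \textbf{Monotonicity}: $G_z>0$ on $\bar\Omega\times Y\times I$;
\item[\textbf{(G3)}] \textbf{Twist}: there is $C$ such that, for $x\in\bar\Omega$ and $(y,z),(y',z')\in Y\times I$,
\[|y-y'|+|z-z'|\le C\big(|G(x,y,z)-G(x,y',z')|+|G_x(x,y,z)-G_x(x,y',z')|\big);\]
\item[\textbf{(M1)}] \textbf{Source}: $\mu=\rho\,dx$ is a probability measure on $\Omega$, $\rho\le\Lambda$, and $\rho$ is bounded away from zero on compact subsets of $\Omega$.
\end{itemize}
By compactness, (G3) holds if $(y,z)\mapsto(G,G_x)$ is an injective immersion for each $x$, which is the usual structure condition. The convention with maxima and $G_z<0$ is obtained by changing the signs of $G$ and $u$. Two of our results need a stronger form of (M1):
\begin{itemize}
\item[\textbf{(M2)}] \textbf{Uniform Source}: in addition, $\Omega$ is a Lipschitz domain and $\rho\ge1/\Lambda$.
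\end{itemize}

Given a continuous $v:Y\to I$, define $u$ on $\bar\Omega$ by (\ref{env}), with $y\in Y$. At a point where $u$ is differentiable, every minimizer satisfies $(G,G_x)=(u,Du)$. By (G3) the minimizer $T(x)$ is therefore unique almost everywhere. We call $u$ a \emph{weak solution with target} $\nu$ if $T_\#\mu=\nu$. Here $\nu$ is any probability measure on $Y$; it may be singular or have disconnected support. Replacing $Y$ by $\supp\nu$ does not change $u$.

\begin{Theorem}\label{one}
Assume (G1)--(G3) and (M1). There is $C$, depending only on $G$, its domain and $\Lambda$, such that any two weak solutions $u_1,u_2$ with the same target satisfy
\begin{equation}\label{main}
\int_{\{u_1\ne u_2\}}\frac{|Du_1-Du_2|}{|u_1-u_2|}\,d\mu\le C.
\end{equation}
Moreover, for each target $\nu$:
\begin{itemize}
\item[(i)] The weak solutions are totally ordered. If $u_1\not\equiv u_2$, then
\[\Ha^{n-1}(\{x\in\Omega:u_1(x)=u_2(x)\})=0.\]
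\item[(ii)] There is at most one weak solution with a given mean $\int u\,d\mu$.
\item[(iii)] There is a set $N\subset\Omega$ with $\Ha^{n-1}(N)=0$ such that, for each $x_0\in\Omega\setminus N$, there is at most one weak solution with a given value at $x_0$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{two}
Assume (G1)--(G3) and (M2). There is $\eta>0$, depending only on $G$, its domain and $\Lambda$, with the following property. Let $u_1\le u_2$ be distinct weak solutions with target $\nu$. Suppose that for each $x\in\bar\Omega$, the points of $\supp\nu$ attaining the minimum that defines $u_2(x)$ form a set of diameter at most $\eta$. Then $u_1<u_2$ everywhere in $\bar\Omega$.
\end{Theorem}

\begin{Theorem}\label{three}
Assume (G1)--(G3) and (M2). Let $u_1,u_2$ be weak solutions with targets $\nu_1,\nu_2$ and the same mean, given by $\ell$-Lipschitz functions $v_1,v_2$. Then
\[\|u_1-u_2\|_{L^\infty(\Omega)}\le C\,W_1(\nu_1,\nu_2)^{\gamma},\]
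where $W_1$ is the Wasserstein distance and $C,\gamma>0$ depend only on $G$, its domain, $\Lambda$ and $\ell$.
\end{Theorem}

Theorem \ref{two} applies when the minimizer is unique at every point of $\bar\Omega$. It also applies to all weak solutions when the target has diameter at most $\eta$. We do not know whether the set $N$ is empty in general for $n\ge2$, so Theorem \ref{one} does not contain the pointwise statement of \cite{Ra}. Theorem \ref{three} is an analogue of the stability estimates for optimal transport in \cite{Be,DM}. Its Lipschitz hypothesis follows from (G1) and (G2) whenever each $y\in Y$ is a minimizer for some $x$.

Our problem has an analogue in contact Hamiltonian dynamics. Let $M$ be a closed connected manifold. Let $H(x,u,p)$ be a $C^3$ function on $T^*M\times\R$ with $H_{pp}>0$, superlinear in $p$, and with $H_u$ bounded. Let $L$ be its Lagrangian. L.~Wang and J.~Yan \cite{WY} (see also \cite{WWY1}) defined an action function by the implicit variational principle
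\begin{equation}\label{ivp}
h_{y,z}(x,t)=z+\inf_{\gamma(0)=y,\ \gamma(t)=x}\int_0^tL\big(\gamma(s),h_{y,z}(\gamma(s),s),\dot\gamma(s)\big)\,ds.
\end{equation}
Their idea is that the problem becomes variational once the unknown is frozen in the Lagrangian. Two frozen Lagrangians differ by at most a multiple of the difference of the unknowns, and Gronwall's inequality then yields uniqueness.

A weak solution of (\ref{gje}) obeys a principle of the same kind. Its map $T$ is optimal for the frozen cost $G(x,y,v(y))-v(y)$, and $v$ is a Kantorovich potential for that cost. We test the minimizer of each of two solutions in the formula (\ref{env}) for the other. The outcome is (\ref{main}), an integrated version of Gronwall's inequality $|w'|\le C|w|$. The argument also applies to the action function itself, which is not differentiable and need not satisfy (G3).

\begin{Theorem}\label{four}
Let $M,H$ be as above, $t>0$, and $G(x,y,z)=h_{y,z}(x,t)$. Let $\Omega=M$, let $Y\subset M$ be compact, and let $\mu$ have a density bounded above and away from zero. For every continuous $v:Y\to\R$, the minimizer in (\ref{env}) is unique almost everywhere. All the conclusions of Theorem \ref{one} hold, with $C$ in (\ref{main}) depending also on a bound for $|v_1|$ and $|v_2|$.
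\end{Theorem}

For $H$ independent of $u$, this is the transport problem of \cite{BB}.

Three further ideas in the proof have earlier sources. Comparing the masses of the sets where one potential exceeds the other goes back to Aleksandrov, and appears in \cite{DG,Mc,Ra}. Our test functions are those of Moser \cite{Mo}. The finite total mass of the Hessian of a convex function serves as a substitute for regularity in \cite{Be,DM}. The new step is Lemma \ref{line}, which controls the set where the error from freezing is not absorbed by concavity.

The paper is arranged as follows. Section 2 brings both settings to a common form. Section 3 proves the estimates in that form. Section 4 completes the proofs of the theorems.

\section{\sc Modification of the generating function}

Let $u_1,u_2$ be weak solutions with targets $\nu_1,\nu_2$, given by $v_1,v_2$, with maps $T_1,T_2$. Throughout we write
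\[w=u_2-u_1,\qquad \omega=v_2-v_1,\qquad y_i=T_i(x).\]
In the setting of Theorem \ref{four}, let $I$ be a compact interval containing the values of $v_1$ and $v_2$.

We work in finitely many charts with range $B_{R+2}\subset\R^n$, such that the balls $B_R$ cover $\supp\mu$. In the Euclidean setting one chart suffices. On $M$ we use a Borel partition to assign each point to one chart, and compute $|Dw(x)|$ in that chart. We shall find $C_0\ge1$ such that the following hold.
\begin{itemize}
\item[\textbf{(A1)}] \textbf{Semiconcavity}: in each ball $B_{R+1}$, the function $u_i$ is bounded by $C_0$ and $C_0$-Lipschitz, and $\tilde u_i:=u_i-C_0|x|^2/2$ is concave.
\item[\textbf{(A2)}] \textbf{Frozen Supports}: for $\mu$-almost every $x$ there are $C^2$ functions $P_1,P_2$ on $B_{1/2}\times I$, with first and second differentials bounded by $C_0$ and with $\partial_zP_i\ge1/C_0$, such that
\[u_j(x+\xi)\le P_i(\xi,v_j(y_i)),\qquad i,j\in\{1,2\}.\]
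Equality holds when $i=j$ and $\xi=0$.
\item[\textbf{(A3)}] \textbf{Multipliers}: the numbers $m_i:=\partial_zP_i(0,v_i(y_i))$ are Borel functions of $x$, and
\[|m_1-m_2|\le C_0\big(|w(x)|+|Dw(x)|\big).\]
\end{itemize}

\begin{Lemma}\label{mod}
Under (G1)--(G3), the functions $u_i$ have extensions to $\R^n$ that satisfy (A1)--(A3). The constant $C_0$ depends only on $G$ and its domain.
\end{Lemma}
\begin{proof}
Take a smooth cutoff $0\le\chi(x)\le1$ equal to $1$ near $\bar\Omega$, with support so close to $\bar\Omega$ that $G$ is defined and $G_z>0$ there. Replace $G$ by $\chi G+(1-\chi)z$, and define $u_i$ on $\R^n$ by (\ref{env}). A minimum of concave functions is concave, which gives (A1). For (A2), take $P_i(\xi,z)=G(x+\xi,y_i,z)$.

At almost every $x\in\Omega$ we have $(G,G_x)(x,y_i,v_i(y_i))=(u_i,Du_i)(x)$. Hence (G3) gives
\[|y_1-y_2|+|v_1(y_1)-v_2(y_2)|\le C(|w|+|Dw|).\]
Since $G_z$ is Lipschitz, (A3) follows.
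\end{proof}

For the action function we use the following published facts \cite{WWY1,WWY2,CCJWY}.
\begin{itemize}
\item[(a)] The function $h_{y,z}(x,t)$ is continuous in $(y,z,x)$, and the infimum in (\ref{ivp}) is attained. Each minimizer $\gamma$ lifts to an orbit $(\gamma,U,p)$ of
\begin{equation}\label{contact}
\dot x=H_p,\qquad \dot p=-H_x-H_up,\qquad \dot u=p\cdot H_p-H,
\end{equation}
with $U(0)=z$ and $U(t)=h_{y,z}(x,t)$. For fixed $t$ and $z\in I$, these orbits stay in one compact set.
\item[(b)] For a Lipschitz curve $\gamma$ from $y$ to $x$, let $Z(\gamma,z)=U(t)$, where $\dot U=L(\gamma,U,\dot\gamma)$ and $U(0)=z$. Then $h_{y,z}(x,t)\le Z(\gamma,z)$, with equality for minimizers.
\end{itemize}

\begin{Lemma}\label{modc}
In the setting of Theorem \ref{four}, the minimizer in (\ref{env}) is unique almost everywhere, and (A1)--(A3) hold.
\end{Lemma}
\begin{proof}
Let $x\in B_{R+1}$. Choose a minimizer $y_i$ for $u_i(x)$ and a minimizing curve $\gamma_i$ for $h_{y_i,v_i(y_i)}(x,t)$. By (a), there is $\tau>0$, independent of these choices, such that $\gamma_i$ stays within distance $1/4$ of $x$ on $[t-\tau,t]$. Fix a smooth $\theta:[0,t]\to[0,1]$ that vanishes on $[0,t-\tau]$ and has $\theta(t)=1$. For $|\xi|<1/2$, put
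\[P_i(\xi,z)=Z(\gamma_i+\theta\xi,\,z),\]
where the sum is taken in the chart. Dependence of ordinary differential equations on parameters gives uniform $C^2$ bounds for $P_i$. Also $\partial_zP_i=\exp\int_0^tL_u\,ds$ is bounded away from zero. Thus (b) gives (A2). In particular $u_i$ has upper supports with uniform $C^2$ bounds at every point, which gives (A1).

By the first variation formula, $D_\xi P_i(0,v_i(y_i))$ is the final momentum of the orbit. If $u_i$ is differentiable at $x$, the orbit therefore ends at $(x,u_i(x),Du_i(x))$. This determines the orbit, and hence $y_i$.

If both functions are differentiable at $x$, the two orbits lie in a fixed compact set and their endpoints are at distance at most $C(|w|+|Dw|)$. By Gronwall's inequality for (\ref{contact}), the same bound holds on $[0,t]$ with a larger $C$. Since $m_i=\exp(-\int_0^tH_u\,ds)$ along the $i$th orbit, we obtain (A3).
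\end{proof}

From now on, $C$ and $c$ are positive constants depending only on $C_0$, $\Lambda$, the domain and the charts, unless stated otherwise. Their values may change from line to line.

\section{\sc Deduction for the frozen problems}

This section uses only (A1)--(A3), the upper bound on the density of $\mu$, and $(T_i)_\#\mu=\nu_i$. There are three steps. First we compare $\omega(y_1)$ with $\omega(y_2)$ at a single point $x$. Next we estimate the set where this comparison gives no gain. Finally we use the mass constraint.

\subsection{Comparison at one point}

For $\mu$-almost every $x$, put
\[a=\omega(y_2),\qquad b=\omega(y_1),\qquad r=\frac{w(1+C_0^3w)}{m_2}.\]
On $\{w>0\}$ we have $cw\le r\le Cw$. Define
\[E=\{x:\ w>0,\ b\le r(1+|Dw|)\}.\]

\begin{Lemma}\label{point}
There is $C_1\ge1$ such that the following hold for $\mu$-almost every $x$, with $w$ and $Dw$ evaluated at $x$.
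\begin{itemize}
\item[(i)] If $w\le0$, then $a\le0$. If $w>0$, then $a\le r$ and $b\ge w/C_0$.
\item[(ii)] If $x\in E$, then $r-b\le C_1w(w+|Dw|)$, and for $|\xi|<1/2$,
\begin{equation}\label{support}
\tilde u_2(x+\xi)\le\tilde u_2(x)+D\tilde u_1(x)\cdot\xi+C_1w(w+|Dw|)+C_1w|\xi|.
\end{equation}
\end{itemize}
\end{Lemma}
\begin{proof}
By (A2),
\[P_2(0,v_2(y_2))-P_2(0,v_1(y_2))\le w.\]
If $a>0$, this gives $0<a\le C_0w$. Taylor's formula then gives $m_2a\le w+C_0a^2/2$, so $a\le r$. This proves the assertions on $a$.

Now let $w>0$, and set $\beta=P_1(0,v_2(y_1))-u_2(x)\ge0$. Then
\[P_1(0,v_2(y_1))-P_1(0,v_1(y_1))=w+\beta.\]
Hence $b\ge w/C_0$, which completes (i), and $w+\beta\le m_1b+C_0b^2/2$.

Let $x\in E$. Then $b\le Cw$, so
\begin{equation}\label{beta}
w+\beta\le m_1b+Cw^2.
\end{equation}
By (A3), $|m_1r-w|\le Cw(w+|Dw|)$. Using $\beta\ge0$ in (\ref{beta}), we get $r-b\le Cw(w+|Dw|)$. Using $b\le r(1+|Dw|)$ instead, we get $\beta\le Cw(w+|Dw|)$.

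Finally, $P_1(\cdot,v_1(y_1))$ touches $u_1(x+\cdot)$ from above at $0$. Its gradient there is $Du_1(x)$, so
\[|D_\xi P_1(0,v_2(y_1))-Du_1(x)|\le C_0b\le Cw.\]
Expanding the right side of $u_2(x+\xi)\le P_1(\xi,v_2(y_1))$, we obtain
\[u_2(x+\xi)\le u_2(x)+\beta+Du_1(x)\cdot\xi+Cw|\xi|+\tfrac12C_0|\xi|^2.\]
Subtracting $C_0|x+\xi|^2/2$ gives (\ref{support}).
\end{proof}

\subsection{An estimate along lines}

Put $K=4\sqrt n\,C_1$ and $\delta_0=1/(4\sqrt n)$. For $0<\delta\le\delta_0$, let $E_\delta$ be the set of $x\in E$ at which both $u_i$ are differentiable, Lemma \ref{point} holds, and
\[Kw<|Dw|,\qquad 2Kw<\delta.\]
Cubes have sides parallel to the axes, and $3Q$ is the concentric cube with three times the side of $Q$. We write $\osc(D\tilde u_2;3Q)$ for the essential oscillation, which is at most $C$ by (A1).

\begin{Lemma}\label{line}
Let $Q$ be a cube of side $\delta\le\delta_0$ that meets $B_R$ in some chart. Let $f\ge0$ be Lipschitz on $Q$. Then
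\[\int_{E_\delta\cap Q}f\,\frac{|Dw|}{w}\,dx\le C\osc(D\tilde u_2;3Q)\int_Q\Big(|Df|+\frac f\delta\Big)dx,\]
where the left side involves only the points assigned to this chart.
\end{Lemma}
\begin{proof}
Split $E_\delta\cap Q$ into $2n$ Borel sets $E^e$, with $e\in\{\pm e_1,\dots,\pm e_n\}$, such that $\partial_ew\ge|Dw|/\sqrt n$ on $E^e$. Fix $e$ and a line parallel to $e$, oriented by $e$. Let $S$ and $S'$ be its intersections with $Q$ and $3Q$. On $S'$, minus the second derivative of $\tilde u_2$ is a nonnegative measure $\mathfrak m$. For almost every line, its mass is at most $\osc(D\tilde u_2;3Q)$.

\medskip
\noindent\textbf{Claim:} Let $x\in E^e\cap S$ and $p=\partial_ew(x)$. There is $0\le\sigma\le2Kw(x)$ such that
\[\mathfrak m([x,x+\sigma e])\ge p/2\qquad\text{and}\qquad w(x)\le w\le Cw(x)\ \text{ on }[x,x+\sigma e].\]

\noindent\textbf{Proof of the Claim:} The functions $g_i(s)=\tilde u_i(x+se)$ are concave, and $g_2'(0)=g_1'(0)+p$. Below, $g_i'$ is the right derivative. Let $\sigma$ be the largest number in $[0,\delta]$ such that
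\[g_2'(s)>g_1'(0)+p/2\qquad\text{for }0\le s<\sigma.\]
Then $g_2(\sigma)\ge g_2(0)+\sigma g_1'(0)+\sigma p/2$.

On the other hand, $Kw(x)<|Dw(x)|\le\sqrt n\,p$. At $x$ this gives $C_1w\le p/4$ and $C_1w(w+|Dw|)\le Kwp/2$. Hence (\ref{support}) yields
\[g_2(\sigma)\le g_2(0)+\sigma g_1'(0)+Kw(x)p/2+\sigma p/4.\]
Comparing the two bounds, we find $\sigma\le2Kw(x)<\delta$. By maximality of $\sigma$ and right continuity, $g_2'(\sigma)\le g_2'(0)-p/2$. This is the bound on $\mathfrak m$.

For $0\le s<\sigma$, concavity gives $g_1'(s)\le g_1'(0)$, so $g_2'(s)-g_1'(s)>p/2$. Thus $w$ increases along $[x,x+\sigma e]$. It is $2C_0$-Lipschitz, so it does not exceed $(1+4C_0K)w(x)$ there. The Claim is proved.

\medskip
Parametrize the line by arc length. By the Claim, if $t\in E^e\cap S$ and $s\in[t,t+\sigma]$, then $w(s)>0$ and $t$ belongs to
\[J(s)=\{t:\ s-2Kw(s)\le t\le s,\ \ w(t)\ge w(s)/C\}.\]
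We have $\int_{J(s)}dt/w(t)\le2KC$. Fubini's theorem now gives
\[\int_{E^e\cap S}\frac{|Dw|}{w}\,dt\le2\sqrt n\int_{S'\cap\{w>0\}}\Big(\int_{J(s)}\frac{dt}{w(t)}\Big)d\mathfrak m(s)\le C\,\mathfrak m(S').\]
Multiply by $\max_Sf\le\int_S(|Df|+f/\delta)\,dt$. Integrating over the lines and summing over $e$ finishes the proof.
\end{proof}

\subsection{The mass constraint}

For $\kappa\in[-n,1]$ and $\epsilon\in(0,1]$, define
\[\phi(s)=\int_0^{\max(s,0)}(\tau+\epsilon)^{\kappa-2}d\tau,\qquad \Delta=\int_Y\phi(\omega)\,d(\nu_1-\nu_2).\]
Note that $\Delta=0$ when the targets agree.

\begin{Lemma}\label{energy}
For $0<\delta\le\delta_0$,
\begin{align*}
\int_{\{w>0\}}w(w+\epsilon)^{\kappa-2}|Dw|\,d\mu
\le{}& C\int_{E_\delta}(w+\epsilon)^\kappa\frac{|Dw|}{w}\,d\mu\\
&+\frac C\delta\int_{\{w>0\}}(w+\epsilon)^\kappa d\mu+C|\Delta|,
\end{align*}
where $C$ is independent of $\kappa$, $\epsilon$ and $\delta$.
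\end{Lemma}
\begin{proof}
Since $(T_i)_\#\mu=\nu_i$,
\begin{equation}\label{balance}
\int\big(\phi(b)-\phi(a)\big)\,d\mu=\Delta.
\end{equation}
Write $\Theta=w(w+\epsilon)^{\kappa-2}$ on $\{w>0\}$. When $cw\le s\le Cw$, the quantity $w\phi'(s)$ is comparable to $\Theta$, uniformly in $\kappa$ and $\epsilon$. We bound the integrand in (\ref{balance}) from below by Lemma \ref{point}.
\begin{itemize}
\item[(i)] On $\{w\le0\}$ we have $\phi(a)=0$, so the integrand is nonnegative.
\item[(ii)] On $\{w>0\}\setminus E$ we have $a\le r$ and $b>r(1+|Dw|)$. As $|Dw|\le2C_0$,
\[\phi(b)-\phi(a)\ge\phi\big(r(1+|Dw|)\big)-\phi(r)\ge c\,\Theta|Dw|.\]
\item[(iii)] On $E$ both $b$ and $r$ are comparable to $w$, so
\[\phi(b)-\phi(a)\ge\phi(b)-\phi(r)\ge-C\Theta(w+|Dw|).\]
\end{itemize}
Inserting these bounds in (\ref{balance}), we get
\[\int_{\{w>0\}}\Theta|Dw|\,d\mu\le C\int_E\Theta(w+|Dw|)\,d\mu+C|\Delta|.\]
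Almost everywhere on $E\setminus E_\delta$, either $|Dw|\le Kw$ or $w\ge\delta/(2K)$. In both cases $|Dw|\le Cw/\delta$. Since $\Theta w\le(w+\epsilon)^\kappa$, the lemma follows.
\end{proof}

\section{\sc Back to the original equation}

\subsection{Order and uniqueness}

\noindent\textbf{Proofs of Theorems \ref{one} and \ref{four}:}
By Lemmas \ref{mod} and \ref{modc}, Section 3 applies in both settings. Take $\kappa=0$ and $\delta=\delta_0$ in Lemma \ref{energy}. Cover each ball $B_R$ by finitely many cubes of side $\delta_0$, and apply Lemma \ref{line} with $f=1$. Since $\Delta=0$ and the density of $\mu$ is bounded,
\[\int_{\{w>0\}}\frac{w|Dw|}{(w+\epsilon)^2}\,d\mu\le C.\]
Letting $\epsilon\to0$, and then exchanging $u_1$ and $u_2$, we obtain (\ref{main}).

\medskip
\noindent\textbf{Claim:} If $w>0$ somewhere in $\Omega$, then $w>0$ almost everywhere.

\noindent\textbf{Proof of the Claim:}
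Suppose not. Then there are $\alpha>0$ and a smooth connected subdomain $\Omega'$ with compact closure in $\Omega$ in which both $\{w\ge\alpha\}$ and $\{w\le0\}$ have positive measure. By (\ref{main}) and the lower bound for the density on $\Omega'$, the gradients of
\[f_\epsilon=\log(\max(w,0)+\epsilon)\]
are bounded in $L^1(\Omega')$. By the Poincar\'e inequality, $f_\epsilon$ minus its mean is bounded in $L^1(\Omega')$. But $f_\epsilon\ge\log\alpha$ on the first set and $f_\epsilon=\log\epsilon$ on the second. This is impossible as $\epsilon\to0$, and the Claim is proved.

\medskip
The Claim applies to $-w$ as well. So the solutions are ordered, and if they are distinct we may assume that $w\ge0$ everywhere and $w>0$ almost everywhere. The locally Lipschitz functions
\[f_j=\min\big\{1,\ j^{-1}\max(-\log w,0)\big\}\]
equal $1$ near the zero set of $w$. They tend to $0$ in $W^{1,1}_{\rm loc}(\Omega)$, by (\ref{main}) and dominated convergence. Hence each compact subset of the zero set has zero $1$-capacity. For $n\ge2$ such a set is $\Ha^{n-1}$-null \cite[Section 5.6]{EG}. For $n=1$ it is empty, because convergence in $W^{1,1}$ is uniform. This proves (i), and (ii) follows at once.

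For (iii), index the weak solutions by their means. By (i), this is an order preserving bijection onto a set $\Sigma\subset\R$. There are at most countably many pairs of consecutive points of $\Sigma$. Choose a countable dense subset $\Sigma_0\subset\Sigma$ containing all these pairs. For any $s<s'$ in $\Sigma$, the interval $[s,s']$ contains two distinct points of $\Sigma_0$.

Let $N$ be the set of points of $\Omega$ where two distinct solutions indexed by $\Sigma_0$ agree. By (i), $\Ha^{n-1}(N)=0$. If two distinct solutions agree at $x_0\in\Omega$, then all solutions between them agree at $x_0$, and so $x_0\in N$. \hfill$\Box$

\subsection{An estimate for powers}

In the rest of the paper we assume (G1)--(G3) and (M2). We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Tile $\R^n$ by cubes of side $\delta\le\delta_0$. Let $o_\delta$ be the maximum of $\osc(D\tilde u_2;3Q)$ over the cubes $Q$ that meet $\bar\Omega$.

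\begin{Lemma}\label{power}
Let $\kappa\in[-n,1]$, $\epsilon\in(0,1]$ and $f=\max(w,\epsilon)^\kappa$. Then
\begin{equation}\label{pow}
\|Df\|_1\le C|\kappa|\big(o_\delta\|Df\|_1+\delta^{-1}\|f\|_1+|\Delta|\big),
\end{equation}
where $C$ is independent of $\kappa$, $\epsilon$ and $\delta$.
\end{Lemma}
\begin{proof}
We have $Df=0$ almost everywhere on $\{w\le\epsilon\}$. On $\{w>0\}$,
\[|Df|\le C|\kappa|\,w(w+\epsilon)^{\kappa-2}|Dw|,\qquad (w+\epsilon)^\kappa\le2f.\]
Since $1/\Lambda\le\rho\le\Lambda$, Lemma \ref{energy} gives
\[\|Df\|_1\le C|\kappa|\Big(\int_{E_\delta}f\,\frac{|Dw|}{w}\,dx+\delta^{-1}\|f\|_1+|\Delta|\Big).\]
Extension by local reflections turns $f|_{\bar\Omega}$ into a nonnegative Lipschitz function $\bar f$ on $\R^n$ with
\[\|\bar f\|_{L^1(\R^n)}\le C\|f\|_1,\qquad \|D\bar f\|_{L^1(\R^n)}\le C(\|Df\|_1+\|f\|_1).\]
Apply Lemma \ref{line} to $\bar f$ and sum over the cubes. As $o_\delta\le C$, we obtain (\ref{pow}).
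\end{proof}

\subsection{Strict inequality and stability}

\noindent\textbf{Proof of Theorem \ref{two}:}
We replace $Y$ by $\supp\nu$, which does not increase any of the constants. If $y,y'$ are minimizers for $u_2$ at $x\in\bar\Omega$, then $G(x,y,v_2(y))=G(x,y',v_2(y'))$. By (G1) and (G2),
\[|v_2(y)-v_2(y')|\le C|y-y'|\le C\eta.\]
So the corresponding values of $G_x$ differ by at most $C\eta$. As $x'\to x$, the minimizers at $x'$ accumulate only at minimizers at $x$. By compactness of $\bar\Omega$,
\[\limsup_{\delta\to0}o_\delta\le C\eta.\]

Take $\kappa=-n$ in (\ref{pow}), where $\Delta=0$. If $\eta$ is small enough, depending only on the stated data, then for some $\delta$ the first term on the right can be absorbed. Together with the Sobolev inequality, this gives
\[\|f\|_{n/(n-1)}\le A\|f\|_1,\qquad f=\max(w,\epsilon)^{-n}.\]
Here $A$ may depend on $u_2$ but not on $\epsilon$, and the exponent is $\infty$ if $n=1$.

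By Theorem \ref{one}, $w>0$ almost everywhere. Choose $\alpha>0$ with $A\,|\Omega\cap\{w<\alpha\}|^{1/n}\le1/2$. H\"older's inequality gives
\[\|f\|_1\le|\Omega\cap\{w<\alpha\}|^{1/n}\|f\|_{n/(n-1)}+\alpha^{-n}|\Omega|\le\tfrac12\|f\|_1+\alpha^{-n}|\Omega|.\]
Letting $\epsilon\to0$, we find $\int_\Omega w^{-n}dx<\infty$. If $w(x_0)=0$ for some $x_0\in\bar\Omega$, then $w(x)\le2C_0|x-x_0|$. The integral would then diverge, since $\Omega$ contains a cone with vertex $x_0$. Hence $w>0$ on $\bar\Omega$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{three}:}
Here the constants may also depend on $\ell$. Put $\epsilon=W_1(\nu_1,\nu_2)^{1/2}$. The case $\epsilon=0$ is Theorem \ref{one}(ii), and the case $\epsilon>1$ is trivial. After exchanging the two solutions if necessary, we may assume that $|\Omega\cap\{w\le0\}|\ge|\Omega|/2$.

Let $0<\kappa\le1$ and $f=\max(w,\epsilon)^\kappa$. The function $\phi(\omega)$ has Lipschitz constant at most $2\ell\epsilon^{\kappa-2}$, so $|\Delta|\le2\ell\epsilon^\kappa$. Apply (\ref{pow}) with $\delta=\delta_0$. For small $\kappa$ the first term on the right is absorbed, and
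\[\|Df\|_1\le C\kappa\big(\|f\|_1+\epsilon^\kappa\big).\]
The function $f-\epsilon^\kappa$ vanishes on at least half of $\Omega$. By the Poincar\'e inequality,
\[\|f\|_1\le|\Omega|\epsilon^\kappa+C\kappa\big(\|f\|_1+\epsilon^\kappa\big).\]
Fix $\kappa$ so that also $C\kappa\le1/2$. With $w_\pm=\max(\pm w,0)$, we get $\int_\Omega w_+^\kappa\,dx\le C\epsilon^\kappa$.

Since $w$ is bounded and Lipschitz and $\Omega$ has the cone property,
\[\|w_\pm\|_\infty^{n+q}\le C\int_\Omega w_\pm^q\,dx\qquad\text{for }0<q\le1.\]
Thus $\|w_+\|_\infty\le C\epsilon^{\kappa/(n+\kappa)}$. The means agree, so $\int w_-\,d\mu=\int w_+\,d\mu$, and therefore $\|w_-\|_\infty^{n+1}\le C\|w_+\|_\infty$. The theorem follows with
\[\gamma=\frac{\kappa}{2(n+\kappa)(n+1)}.\]
\hfill$\Box$

\end{document}
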